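\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rbar}{\bar{\rho}}
\newcommand{\mc}{\mathcal}
\newcommand{\mg}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Norm}{Norm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title{Quantitative level lowering by exchanging one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Ramakrishna showed that a mod $p$ Galois
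representation with large image and balanced local conditions has a
$p$-adic lift with an optimal level lowering congruence at each of its
auxiliary primes. We give a short proof of their theorem. Its three
cases and its doubling arguments are replaced by the choice of one spare
prime. If the Selmer group has dimension $n\geq 1$, the proof yields an
auxiliary set of $n+1$ primes, the least possible number, from which any
one prime can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Ribet's theorem \cite{Rib} removes a prime $q$ from the level of a
modular form, up to a congruence mod $p$, when the associated mod $p$
representation is unramified at $q$. In quantitative level lowering one
asks for a congruence modulo the highest power of $p$ at which the
representation is still unramified. Fakhruddin, Khare and Ramakrishna
\cite{FKR} constructed Galois representations, with values in a
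reductive group, which have such congruences at all their auxiliary
primes. The construction rests on Ramakrishna's lifting method
\cite{Ram}, as extended by Patrikis \cite{Pat1}, and on the doubling
method of Khare, Larsen and Ramakrishna \cite{KLR}.

\subsection{Our results}
We prove the main theorem of \cite{FKR} without the doubling method, in
the following sharper form. The terminology is that of \cite{FKR} and is
recalled in \S\ref{sec:Main}. We write $\rho_P$ for the lift to
$G(W(k))$ attached to an auxiliary set $P$; in \cite{FKR} it is called
$\rho_{S\cup P}^{P-new}$.

\begin{thmalph}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $\rbar:\Gamma_S\to G(k)$ have large image, with $p$ sufficiently
large (Assumption \ref{ass:1}). Suppose that smooth local conditions are
given at the places in $S$, and that their Selmer and dual Selmer groups
have the same dimension $n\geq1$ (Assumption \ref{ass:2}). Let $d\geq2$
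be such that $\rbar$ has a lift mod $p^{d-1}$ which is unramified
outside $S$ and satisfies these conditions; $d=2$ is always allowed.
Then there is a set $Q$ of $n+1$ nice primes such that:
\begin{itemize}
\item $Q$ is auxiliary, and $\rho_Q$ mod $p^d$ is ramified at every
prime of $Q$;
\item for every $w\in Q$, the set $Q\setminus\{w\}$ is auxiliary,
$\rho_{Q\setminus\{w\}}\equiv\rho_Q$ mod $p^{d-1}$, and
$\rho_{Q\setminus\{w\}}$ is special at $w$ mod $p^{d-1}$ but not mod
$p^d$.
\end{itemize}
\end{thmalph}

The main theorem of \cite{FKR} (Theorem 2.17 there, or Theorem B with
$d$ shifted by one) asks for some $d\geq2$ and an ordered set
$Q=\{q_1,\dots,q_m\}$ with $m\in\{n+1,n+3\}$. In place of
$Q\setminus\{q_i\}$ it allows any subset $Q_i$ containing
$q_1,\dots,q_{i-1}$ but not $q_i$. It therefore follows from Theorem
\ref{thm:intro}, with $m=n+1$, any ordering, and
$Q_i=Q\setminus\{q_i\}$. Neither the size of $Q$ nor the range of $d$ in
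Theorem \ref{thm:intro} can be improved (Remark \ref{rem:sharp}).

\subsection{Motivation}
The proof in \cite{FKR} starts from an auxiliary set $A$ of $n$ primes.
It adds a prime $q$, together with a cohomology class $f$ that is
ramified at $q$ and has prescribed restrictions at $S\cup A$. The set
$A\cup\{q\}$ works if a certain coordinate $x\in k$ of $f(\Frob_q)$ is
different from $0$ and $1$. Since $f$ depends on $q$, Chebotarev's
theorem gives no control over $x$, and the cases $x=1$ and $x=0$ take up
most of \cite[\S2.8]{FKR}. In each of them three primes are extracted
from a set of positive upper density, by reciprocity and two limiting
arguments, so as to realize a particular $3\times3$ matrix. The sets
$Q_i$ are then chosen and checked case by case.

Our observation is that $x$ can be changed without being known. Before
choosing $q$ we set aside a prime $b$ that can take the place of one
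prime of $A$. We then choose $q$ so that making this exchange replaces
$x$ by $x+2$ and preserves the other properties that we need. One of $x$
and $x+2$ is different from $0$ and $1$, and this proves the theorem.

The exchange, in \S\ref{sec:proof}, is the new step. The lemmas that
precede it are forms of known results, and we prove them so that nothing
depends on \cite{FKR}. Lemma \ref{lem:image} follows
\cite[\S6]{Pat1} and \cite[Proposition 2.4]{FKR}. Lemma \ref{lem:cheb}
corresponds to the linear disjointness statements in \cite{KR},
\cite{KLR}, \cite[\S3.2]{Pat2} and \cite[Lemma 2.8]{FKR}; the $p$th
power argument in its proof goes back to Serre \cite[IV.3.4]{Ser}. The
use of duality to prescribe local classes at the cost of one new prime
comes from \cite{KLR} and \cite[Proposition 2.22]{FKR}. Lemma
\ref{lem:crit} is in substance Case (1) of the proof in \cite{FKR}, and
its use of the uniqueness of $\rho_P$ is in the manner of \cite{KR}.
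Exchanging primes in a minimal set that kills a Selmer group is also a
familiar device in the study of core vertices by Mazur and Rubin
\cite[\S4.3]{MR}, where it has a different purpose.

\subsection{Notation}
Let $k$ be a finite field of characteristic $p$, and put
$W_j=W(k)/p^j$. Let $F$ be a number field, $\Gamma_F$ its absolute
Galois group and $\kappa$ the $p$-adic cyclotomic character. For a
finite set of places $X$, the group $\Gamma_X$ is the largest quotient
of $\Gamma_F$ unramified outside $X$. We write $\Gamma_v\supset I_v$ for
a decomposition group and its inertia group, and $\Frob_v$ for an
arithmetic Frobenius.

Let $G$ be a split connected reductive group over $W(k)$ whose derived
group $G^{\mr{der}}$ is almost simple, and let
$\mu:G\to C=G/G^{\mr{der}}$ be the quotient map. Let $G^{\mr{sc}}$ and
$G^{\mr{ad}}$ be the simply connected and adjoint groups, $z$ the order
of the centre of $G^{\mr{sc}}$, and $h$ the Coxeter number. Fix a split
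maximal torus $T$ and a system of positive roots. Then
$\mg{g}^{\mr{der}}_k=\mg{t}\oplus\bigoplus_\beta\mg{g}_\beta$, where
$\mg{t}$ is the Lie algebra of $(T\cap G^{\mr{der}})_k$. For each root
$\beta$, let $u_\beta:\mathbb{G}_a\to U_\beta$ parametrize the root
group, and let $E_\beta$ be the corresponding basis vector of
$\mg{g}_\beta$.

\section{Quantitative level lowering with one spare prime}\label{sec:Main}

In \S\S\ref{sec:nice}--\ref{sec:main} we recall the setting and state
the theorem. Section \ref{sec:global} contains the two global lemmas,
and the theorem is proved in \S\S\ref{sec:aux}--\ref{sec:proof}.

Let $S$ be a finite set of places of $F$ containing those above $p$ and
$\infty$, and let $\rbar:\Gamma_S\to G(k)$ be continuous. Fix a lift
$\nu:\Gamma_S\to C(W(k))$ of $\mu\circ\rbar$. All lifts $\rho$ of
$\rbar$, local or global, are required to satisfy $\mu\circ\rho=\nu$. A
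deformation is a lift up to strict equivalence, that is, up to
conjugation by an element which reduces to $1\in G(k)$. Let $M$ be
$\mg{g}^{\mr{der}}_k$ with the action $\Ad\circ\rbar$, and let
$M^*=\Hom_k(M,k(\kappa))$. Local Tate duality gives perfect pairings
\[
\langle\ ,\ \rangle_v:H^1(\Gamma_v,M)\times H^1(\Gamma_v,M^*)\to k,
\]
and for $v\notin S$ the two unramified subspaces $H^1_{nr}$ are exact
annihilators \cite[I.2.3, I.2.6]{Mil}.

\begin{ass}\label{ass:1}
The image of $\rbar$ contains the image of $G^{\mr{sc}}(k)$. Moreover
$[F(\mu_p):F]=p-1$ and $p-1>z\max(8,2h-2)$.
\end{ass}

This is the hypothesis of \cite{FKR}, except that for odd $z$ they
require $4h-4$ in place of $2h-2$. It implies that $p\geq11$, $p>h$ and
$p\nmid z$. For such $p$ we have the following classical facts.
\begin{itemize}
\item The group $G^{\mr{sc}}(k)$ is perfect. Its image $H$ in
$G^{\mr{ad}}(k)$ is normal, and the quotient is killed by $z$
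\cite{St2}.
\item The Lie algebra $\mg{g}^{\mr{der}}_k$ is absolutely simple and is
generated by the $E_\beta$ \cite[\S2.6]{St1}. Its Killing form is
nondegenerate \cite[I.4.8]{SS}.
\item $H^1(G^{\mr{sc}}(k),\mg{g}^{\mr{der}}_k)=0$ (\cite{Vol}; see also
\cite{CPS}).
\end{itemize}

\subsection{Nice primes}\label{sec:nice}

\begin{defn}
A prime $q\notin S$ is \emph{nice} if $\Norm(q)\not\equiv\pm1$ mod $p$,
the element $\rbar(\Frob_q)$ is regular semisimple and lies in a split
maximal torus, and $\Gamma_q$ acts by $\kappa$ on exactly one root space
of this torus.
\end{defn}

Let $K$ be the field cut out by
$(\rbar,\kappa):\Gamma_F\to G^{\mr{ad}}(k)\times\F_p^\times$, and let
$\alpha$ be the highest root.

\begin{lem}\label{lem:image}\leavevmode
\begin{enumerate}
\item $M$ and $M^*$ are non-isomorphic simple $\F_p[\Gamma_F]$-modules,
each with endomorphism ring $k$.
\item $H^1(\gal(K/F),M)=H^1(\gal(K/F),M^*)=0$.
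\item There is $\sigma_0\in\gal(K/F)$ such that every $q\notin S$ with
$\Frob_q|_K=\sigma_0$ is nice, with torus $T$ and root $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
As $G^{\mr{sc}}(k)$ is perfect, its image lies in
$\rbar([\Gamma_F,\Gamma_F])$. Hence $\gal(K/F)$ contains $H\times\{1\}$,
with index prime to $p$. Let $g$ generate $\F_p^\times$ and put
$\omega=g^z$. Some element of $\gal(K/F)$ has second component $g$, and
its $z$th power lies in $H\times\{\omega\}$. So
$\gal(K/F)\supset H\times\langle\omega\rangle$. The Killing form
identifies $M$ with $M^*$ as a $k[H]$-module.

(1) For $c\in k$ we have $\Ad u_\beta(c)=\exp(c\ad E_\beta)$, with
$(\ad E_\beta)^4=0$. Taking logarithms, we see that the image of
$\F_p[H]$ in $\End_k(M)$ contains $k\cdot\ad E_\beta$ for every $\beta$.
By absolute simplicity and Burnside's theorem this image is all of
$\End_k(M)$. Thus $M$ and $M^*$ are simple with endomorphism ring $k$.
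The element $(1,\omega)$ acts trivially on $M$ but not on $M^*$.

(2) By restriction to $H$ and inflation, both groups inject into
$H^1(G^{\mr{sc}}(k),\mg{g}^{\mr{der}}_k)=0$.

(3) Let $t_0$ be the element of the adjoint torus on which every simple
root takes the value $\omega$. It is a $z$th power in $G^{\mr{ad}}(k)$,
so it lies in $H$. Put $\sigma_0=(t_0,\omega^{h-1})$. A root of height
$j$ takes the value $\omega^j$ on $t_0$, and $\alpha$ is the only root
of height $h-1$. The order of $\omega$ exceeds $2h-2$, so the $\omega^j$
with $|j|\leq h-1$ are distinct. Hence $t_0$ is regular,
$\omega^{h-1}\neq\pm1$, and no root other than $\alpha$ takes the value
$\omega^{h-1}$.
\end{proof}

\subsection{Local computations}\label{sec:loc}

Let $q\notin S$ have $\Frob_q|_K=\sigma_0$. A lift of
$\rbar|_{\Gamma_q}$ is \emph{special}, or lies in $\mc{D}_q$, if it is
strictly equivalent to a lift with values in $TU_\alpha$ whose composite
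with $\alpha$ is $\kappa$. By \cite[\S4.2]{Pat1}, $\mc{D}_q$ is a smooth
deformation condition, and its tangent space is
\[
\mc{N}_q=H^1\bigl(\Gamma_q,\ker(d\alpha|_{\mg{t}})\oplus\mg{g}_\alpha\bigr),
\qquad\text{with}\quad\dim\mc{N}_q=\dim H^0(\Gamma_q,M).
\]

\subsubsection{Coordinates of classes}
For an unramified character $\chi$, the space $H^1(\Gamma_q,k(\chi))$ is
an unramified line if $\chi=1$, a ramified line if $\chi=\kappa$, and
zero otherwise. Therefore
\[
H^1(\Gamma_q,M)=\Hom(\Gamma_q/I_q,\mg{t})\oplus H^1(\Gamma_q,\mg{g}_\alpha),
\]
and the first summand is $H^1_{nr}(\Gamma_q,M)$. Extend $d\alpha$ to $M$
by zero on the root spaces. For $f\in H^1(\Gamma_q,M)$ and
$\phi\in H^1_{nr}(\Gamma_q,M^*)$ put
\[
s_q(f)=d\alpha(f(\Frob_q)),\qquad s_q^*(\phi)=\phi(\Frob_q)(E_\alpha).
\]
The space $H^1_{nr}(\Gamma_q,M^*)$ is a line with coordinate $s_q^*$, so
we may define $r_q(f)\in k$ by
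\begin{equation}\label{eq:pair}
\langle f,\phi\rangle_q=r_q(f)\,s_q^*(\phi)
\qquad\text{for all }\phi\in H^1_{nr}(\Gamma_q,M^*).
\end{equation}
Then $\ker r_q=H^1_{nr}(\Gamma_q,M)$ and $\ker s_q=\mc{N}_q$. These are
distinct hyperplanes, so $(r_q,s_q)$ maps $H^1(\Gamma_q,M)$ onto $k^2$.
We apply the three linear forms to global classes by restriction.

\subsubsection{Coordinates of lifts}
Fix $d\geq2$ and a lift $\rho_0:\Gamma_S\to G(W_{d-1})$ of $\rbar$. If
$\rho$ is a local or global lift of $\rho_0$ to $W_d$ and $f$ is a
cocycle with values in $M$, we write $\rho+f$ for the lift
$\exp(p^{d-1}f)\rho$. This action of cocycles on lifts is simply
transitive. Coboundaries act by strict equivalences, so we use the same
notation for classes. If a local lift $\rho$ satisfies a deformation
condition, then $\rho+f$ satisfies it if and only if the class of $f$
lies in its tangent space \cite[\S3.1]{Pat1}.

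Call $q\notin S$ \emph{$\rho_0$-nice} if, for a choice of decomposition
group which is then kept fixed,
\[
\Frob_q|_K=\sigma_0,\qquad\rho_0(\Frob_q)\in T(W_{d-1}),\qquad
\alpha(\rho_0(\Frob_q))=\Norm(q).
\]
Such a prime is nice, and $\rho_0$ is special at it. The map
$(\alpha,\mu):T\to\mathbb{G}_m\times C$ is smooth, since $d\alpha\neq0$
on $\mg{t}$. So $\rho_0|_{\Gamma_q}$ has an unramified lift
$\theta:\Gamma_q\to T(W_d)$ with $\alpha\circ\theta=\kappa$. For a lift
$\rho$ of $\rho_0$ to $W_d$, write $\rho|_{\Gamma_q}=\theta+f$ and put
$r_q(\rho)=r_q(f)$ and $s_q(\rho)=s_q(f)$. These numbers do not depend
on $\theta$, they are additive under the action of cocycles, and
\[
\rho\text{ is unramified at }q\iff r_q(\rho)=0,\qquad
\rho\text{ is special at }q\iff s_q(\rho)=0.
\]
If $\rho$ is unramified at $q$ and $\rho(\Frob_q)\in T(W_d)$, then
\begin{equation}\label{eq:defect}
\alpha(\rho(\Frob_q))=(1+p^{d-1}s_q(\rho))\Norm(q).
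\end{equation}

\subsection{Main theorem}\label{sec:main}

Given subspaces $\mc{L}_v\subset H^1(\Gamma_v,M)$ for $v\in X$, the
Selmer group $H^1_{\mc{L}}(\Gamma_X,M)$ consists of the classes whose
restrictions lie in the $\mc{L}_v$. The dual Selmer group
$H^1_{\mc{L}^\perp}(\Gamma_X,M^*)$ is defined in the same way by the
annihilators $\mc{L}_v^\perp$.

\begin{ass}\label{ass:2}
Smooth deformation conditions $\mc{D}_v$, with tangent spaces
$\mc{N}_v$, are given for $v\in S$, and the spaces
\[
V=H^1_{\mc{N}}(\Gamma_S,M),\qquad V^*=H^1_{\mc{N}^\perp}(\Gamma_S,M^*)
\]
have the same dimension $n\geq1$.
\end{ass}

A finite set $P$ of nice primes is \emph{auxiliary} if
$H^1_{\mc{N}}(\Gamma_{S\cup P},M)=0$. In that case the dual Selmer group
also vanishes, by the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT},
and so the deformation ring defined by the $\mc{D}_v$, $v\in S\cup P$,
is $W(k)$ \cite[\S3]{Pat1}. Let $\rho_P$ be the universal deformation.
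We use only the following property of it.
\begin{enumerate}
\item[(U)] For every $j\geq1$, $\rho_P$ mod $p^j$ is the unique
deformation $\Gamma_{S\cup P}\to G(W_j)$ that lies in $\mc{D}_v$ for all
$v\in S\cup P$.
\end{enumerate}

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Let $d\geq2$,
and let $\rho_0:\Gamma_S\to G(W_{d-1})$ be a lift of $\rbar$ lying in
$\mc{D}_v$ for all $v\in S$; for example, $d=2$ and $\rho_0=\rbar$. Then
there is a set $Q$ of $n+1$ nice primes such that for every $w\in Q$:
\begin{enumerate}
\item $Q$ and $Q\setminus\{w\}$ are auxiliary, and
$\rho_Q\equiv\rho_{Q\setminus\{w\}}\equiv\rho_0$ mod $p^{d-1}$;
\item $\rho_Q$ mod $p^d$ is ramified at $w$;
\item $\rho_{Q\setminus\{w\}}$ is special at $w$ mod $p^{d-1}$ but not
mod $p^d$.
\end{enumerate}
\end{thm}

From now on $d$ and $\rho_0$ are as in the theorem.

\subsection{Two global lemmas}\label{sec:global}

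In both lemmas $X$ is a finite set of places containing $S$.

\begin{lem}\label{lem:cheb}
Let $\lambda$ and $\lambda^*$ be linear forms on $H^1(\Gamma_X,M)$ and
$H^1(\Gamma_X,M^*)$. There is a $\rho_0$-nice prime $q\notin X$ such
that $s_q=\lambda$ and $s_q^*=\lambda^*$ on these spaces. Given also a
lift $\rho:\Gamma_X\to G(W_d)$ of $\rho_0$ and $c\in k$, we may require
in addition that $s_q(\rho)=c$.
\end{lem}

\begin{proof}
Choose cocycles $f_1,\dots,f_l$ and $\phi_1,\dots,\phi_m$ representing
bases of the two spaces. Together they form a cocycle $\Phi$ with values
in the semisimple $\F_p[\Gamma_F]$-module
$\widetilde M=M^l\oplus(M^*)^m$, and $\Phi(\Gamma_K)$ is a submodule. If
it were proper, a nonzero homomorphism from $\widetilde M$ to $M$ or to
$M^*$ would kill it. By Lemma \ref{lem:image}(1), a nontrivial
$k$-linear combination of the $f_i$ or of the $\phi_i$ would then vanish
on $\Gamma_K$, contrary to Lemma \ref{lem:image}(2). So
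$\Phi(\Gamma_K)=\widetilde M$. Since
$\Phi(\tau\sigma)=\Phi(\tau)+\Phi(\sigma)$ for $\tau\in\Gamma_K$, there
is $\sigma\in\Gamma_F$ such that, for all $i$,
\begin{equation}\label{eq:sigma}
\sigma|_K=\sigma_0,\qquad d\alpha(f_i(\sigma))=\lambda(f_i),\qquad
\phi_i(\sigma)(E_\alpha)=\lambda^*(\phi_i).
\end{equation}

Put $(\psi,j,\epsilon)=(\rho,d,1+p^{d-1}c)$ if $\rho$ and $c$ are given,
and $(\psi,j,\epsilon)=(\rho_0,d-1,1)$ otherwise. Let $N$ be the normal
subgroup of $\Gamma_F$ where $\rbar$, $\kappa$, $\nu$ and $\Phi$ are all
trivial. We claim that
\[
\psi(N)=\ker\bigl(G^{\mr{der}}(W_j)\to G^{\mr{der}}(k)\bigr).
\]
We may assume $j\geq2$. Take $\gamma\in[\Gamma_F,\Gamma_F]$ with
$\rbar(\gamma)=u_\alpha(1)$. On $M$ and on $M^*$ we have
$1+\gamma+\dots+\gamma^{p-1}=(\gamma-1)^{p-1}=0$. Hence
$\Phi(\gamma^p)=0$ and $\gamma^p\in N$. Modulo $p^2$ we may write
$\psi(\gamma)=\exp(pY)u_\alpha(1)$ with $Y\in M$, and the same identity
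gives $\psi(\gamma^p)=u_\alpha(p)\neq1$. So $\psi(N)$ mod $p^2$ is a
nonzero submodule of $M$, and is therefore all of $M$. The claim
follows, because the $p$th power map carries each graded piece of the
congruence filtration onto the next.

By the smoothness of $(\alpha,\mu)$, the element $\rbar(\sigma)$ has a
lift $t\in T(W_j)$ with $\alpha(t)=\epsilon\kappa(\sigma)$ and
$\mu(t)=\nu(\sigma)$. By the claim, we can multiply $\sigma$ on the left
by an element of $N$ so that $\psi(\sigma)=t$. This affects neither
\eqref{eq:sigma} nor $\kappa(\sigma)$. By Chebotarev's theorem there is
$q\notin X$ with a Frobenius element that agrees with $\sigma$ on the
finite Galois extension cut out by $\psi$, $\Phi$ and $\kappa$ mod
$p^j$. By \eqref{eq:sigma} and \eqref{eq:defect}, this prime has the
required properties.
\end{proof}

\begin{lem}\label{lem:dual}
For $v\in X$ let $g_v$ be an element and $\mc{L}_v$ a subspace of
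$H^1(\Gamma_v,M)$. Let $P$ be a finite set of $\rho_0$-nice primes
outside $X$, and let $(c_q)\in k^P$. There is
$f\in H^1(\Gamma_{X\cup P},M)$ with $f|_{\Gamma_v}\in g_v+\mc{L}_v$ for
$v\in X$ and $r_q(f)=c_q$ for $q\in P$ if and only if
\[
\sum_{v\in X}\langle g_v,\phi\rangle_v+\sum_{q\in P}c_qs_q^*(\phi)=0
\qquad\text{for all }\phi\in H^1_{\mc{L}^\perp}(\Gamma_X,M^*).
\]
\end{lem}

\begin{proof}
For $q\in P$ put $\mc{L}_q=H^1_{nr}(\Gamma_q,M)$ and choose $g_q$ with
$r_q(g_q)=c_q$. Let $J$ and $J^*$ be the images of
$H^1(\Gamma_{X\cup P},M)$ and $H^1(\Gamma_{X\cup P},M^*)$ in the sums of
the local cohomology groups at $X\cup P$. The class $f$ exists if and
only if $(g_v)\in J+\bigoplus\mc{L}_v$. By the Poitou--Tate theorem
\cite[I.4.10]{Mil}, $J$ and $J^*$ are exact annihilators. So the
annihilator of $J+\bigoplus\mc{L}_v$ is
$J^*\cap\bigoplus\mc{L}_v^\perp$, which is the image of
$H^1_{\mc{L}^\perp}(\Gamma_X,M^*)$. Now use \eqref{eq:pair}.
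\end{proof}

\subsection{A criterion for auxiliary sets}\label{sec:aux}

For a finite set $P$ of $\rho_0$-nice primes, let $V(P)$ be the space of
classes in $H^1(\Gamma_{S\cup P},M)$ that lie in $\mc{N}_v$ for all
$v\in S$. Thus $P$ is auxiliary if and only if the forms $s_q$,
$q\in P$, have no common nonzero zero in $V(P)$. Lemma \ref{lem:dual},
with $X=S$, $\mc{L}_v=\mc{N}_v$ and $g_v=0$, says that
\begin{equation}\label{eq:ram}
\bigl\{(r_q(f))_{q\in P}:f\in V(P)\bigr\}
=\Bigl\{(c_q)\in k^P:\sum_{q\in P}c_qs_q^*=0\text{ on }V^*\Bigr\}.
\end{equation}
Call $P$ \emph{basic} if $(s_q)_{q\in P}$ is a basis of $\Hom_k(V,k)$
and $(s_q^*)_{q\in P}$ is a basis of $\Hom_k(V^*,k)$. If $P$ is basic,
then $V(P)=V$ by \eqref{eq:ram}, and so $P$ is auxiliary.

\begin{lem}\label{lem:crit}
Let $A$ be basic, let $q\notin A$ be $\rho_0$-nice, and put
$Q=A\cup\{q\}$. Let $\rho:\Gamma_{S\cup A}\to G(W_d)$ be a lift of
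$\rho_0$ lying in $\mc{D}_v$ for $v\in S$, and let $f\in V(Q)$. Suppose
that:
\begin{enumerate}
\item[(a)] $s_q=\sum_{a\in A}s_a$ on $V$;
\item[(b)] $s_a(\rho)=s_a(f)=0$, $r_a(f)\neq0$ and
$r_a(\rho)\in\{0,r_a(f)\}$ for all $a\in A$;
\item[(c)] $s_q(\rho)=r_q(f)=1$.
\end{enumerate}
If $x=s_q(f)$ is different from $0$ and $1$, then $Q$ satisfies the
conclusions of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
By \eqref{eq:ram} we have $s_q^*=-\sum_{a\in A}r_a(f)s_a^*$ on $V^*$.
All coefficients here and in (a) are nonzero. So every set
$Q\setminus\{w\}$ is basic, and hence auxiliary. Since $r_q(f)=1$, we
have $V(Q)=V(A)\oplus kf=V\oplus kf$. The common kernel of the $s_a$ on
this space is $kf$, and $s_q(f)\neq0$, so $Q$ is auxiliary too. As
$\rho_0$ is special at every prime of $Q$, property (U) gives the
congruences in (1) and the first half of (3).

The lift $\rho-x^{-1}f$ lies in $\mc{D}_v$ for $v\in S$, and $s_w$
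vanishes on it for all $w\in Q$. By (U) it is $\rho_Q$ mod $p^d$. Its
coordinate $r_w$ is either $-x^{-1}r_w(f)$ or $(1-x^{-1})r_w(f)$. Both
are nonzero, which proves (2).

Finally, if $\rho_{Q\setminus\{w\}}$ mod $p^d$ were special at $w$, it
would equal $\rho_Q$ mod $p^d$ by (U). But it is unramified at $w$, so
this would contradict (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
We choose $n+2$ primes by Lemma \ref{lem:cheb} and then discard one.
Linear forms prescribed only on $V$ or $V^*$ are extended arbitrarily
before the lemma is applied.

\smallskip\noindent\textbf{A basic set and a spare prime.}
Applying Lemma \ref{lem:cheb} $n$ times gives a basic set $A$. By (U),
the deformation $\rho_A$ mod $p^d$ has a representative $\rho$ that
lifts $\rho_0$. Since $n\geq1$, we can fix $a_1\in A$. Choose a
$\rho_0$-nice prime $b\notin A$ with
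\[
s_b=s_{a_1}\text{ on }V,\qquad s_b^*=s_{a_1}^*\text{ on }V^*,\qquad
s_b(\rho)=0.
\]
Then $B=(A\setminus\{a_1\})\cup\{b\}$ is also basic. Put
$X=S\cup A\cup\{b\}$.

\smallskip\noindent\textbf{The last prime.}
For $a\in A$ put $c_a=r_a(\rho)$ if this is nonzero, and $c_a=1$
otherwise. Let $g_v=0$ for $v\in S$, and choose local classes $g_a$, for
$a\in A$, and $g_b$ with
\[
(r_a,s_a)(g_a)=(c_a,0),\qquad(r_b,s_b)(g_b)=(0,-2).
\]
Choose a $\rho_0$-nice prime $q\notin X$ with $s_q(\rho)=1$ and
\begin{align}
s_q&=\sum_{w\in B}s_w&&\text{on }H^1(\Gamma_X,M),\label{eq:q1}\\
s_q^*&=-\sum_{v\in X}\langle g_v,\,\cdot\,\rangle_v
&&\text{on }H^1(\Gamma_X,M^*).\label{eq:q2}
\end{align}
By \eqref{eq:q2} and Lemma \ref{lem:dual} with $\mc{L}_v=0$, there is
$f\in H^1(\Gamma_{X\cup\{q\}},M)$ with $r_q(f)=1$ and
$f|_{\Gamma_v}=g_v$ for all $v\in X$. It is unramified at $b$, so it
lies in $V(A\cup\{q\})$. Thus $(A,q,\rho,f)$ satisfies conditions
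(a)--(c) of Lemma \ref{lem:crit}. Put $x=s_q(f)$.

\smallskip\noindent\textbf{The exchange.}
Let $y$ stand for either $\rho$ or $f$. We move the ramification of $y$
from $a_1$ to $b$. Since $s_b^*=s_{a_1}^*$ on $V^*$, by \eqref{eq:ram}
there is $\xi\in V(\{a_1,b\})$ with
\[
r_{a_1}(\xi)=-r_{a_1}(y),\qquad r_b(\xi)=r_{a_1}(y).
\]
Since $B$ is basic, we can add an element of $V$ to $\xi$ so that
$y'=y+\xi$ has $s_w(y')=0$ for all $w\in B$. Then $y'$ still satisfies
the local conditions at $S$, it is unramified at $a_1$, and
$r_b(y')=r_{a_1}(y)$. At $q$ and at the primes of $A\setminus\{a_1\}$
its $r$-coordinates are those of $y$. The class $\xi$ lies in
$H^1(\Gamma_X,M)$, so \eqref{eq:q1} applies to it and gives
\[
s_q(y')-s_q(y)=\sum_{w\in B}s_w(\xi)=-\sum_{w\in B}s_w(y)=-s_b(y).
\]
As $s_b(\rho)=0$ and $s_b(f)=-2$, we obtain
\[
s_q(\rho')=1,\qquad s_q(f')=x+2.
\]
So $(B,q,\rho',f')$ also satisfies (a)--(c), with $x+2$ in place of $x$.
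Since $p\geq5$, the elements $x$ and $x+2$ cannot both lie in $\{0,1\}$.
By Lemma \ref{lem:crit}, the theorem holds with $Q=A\cup\{q\}$ or with
$Q=B\cup\{q\}$.
\end{proof}

\begin{rem}\label{rem:sharp}
Each nice prime imposes at most one linear condition on $V$, so an
auxiliary set has at least $n$ elements. A set with a proper auxiliary
subset therefore has at least $n+1$. Also, if the conclusion of Theorem
\ref{thm:intro} holds for some $d$, then $\rho_Q$ mod $p^{d-1}$ is
unramified outside $S$. So the existence of $\rho_0$ is necessary as
well as sufficient for the exponent $d$ to occur.
\end{rem}

\begin{rem}
The conditions on $p$ in Assumption \ref{ass:1} are used only through
Lemma \ref{lem:image} and the inequalities $p\geq5$ and $p>h$. For
example, the proof applies for all $p\geq5$ to a surjection
$\rbar:\Gamma_{\mathbb{Q}}\to GL_2(\F_p)$ with cyclotomic determinant.
Indeed, the scalar matrix $2$ distinguishes $M$ from $M^*$ and forces
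the vanishing in Lemma \ref{lem:image}(2) for $M^*$. The vanishing for
$M$ holds because $T(\F_p)$ acts on the line $H^1(U_\alpha(\F_p),M)$ by
$\alpha^{-2}\neq1$. For $\sigma_0$ we take the image of
$\mr{diag}(2,1)$.
\end{rem}

\end{document}
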